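\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,array,tabularx,enumitem,float}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist{topsep=4pt,itemsep=2pt,parsep=0pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Hull}{\mathcal H}
\newcolumntype{Y}{>{\raggedright\arraybackslash}X}

\title{A Simpler Proof for Euclidean Diameter in Dynamic Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Giliberti and Hajiaghayi showed that, for every $c>\sqrt3$, a
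$c$-approximate farthest pair of at most $N$ points in $\R^d$ can be
maintained under insertions and deletions in space sublinear in $N$, with
worst-case update time polynomial in $d$ and logarithmic parameters. We
give a shorter, self-contained proof of this theorem with all of its
guarantees. The algorithm consists of hash slots holding three sums each,
and one static routine that shortens lists of slots on a fixed dyadic
schedule. It uses no sparse-recovery decoder, no farthest-neighbor
structure and no persistent data structure.

We also shorten the proof of their $N^{\Omega(1/(c^2\log(c+1)))}$ space
lower bound for streams of linear length. With correlated Gaussian pairs
in place of chords of a sphere, the recurrence behind it has no error term.
\end{abstract}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An algorithm that tracks a farthest pair under deletions must be ready to
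replace either endpoint. If its memory is sublinear, it must find the
replacement in a sketch. If its updates are to be fast, it can neither
write to much of that sketch nor search it when the need arises. This
paper gives a short way to meet both requirements.

Without deletions, a few stored points give a factor $\sqrt2+\varepsilon$
\cite{as,hmv}. With deletions, Indyk's embedding~\cite{indyk} gives a
factor $c$ in space $\widetilde O(N^{2/(c^2-1)})$, as explained by Padaki,
Singal, and Waingarten~\cite{psw}, but each update touches polynomially
many projections. Polynomial space is necessary on streams of unbounded
length, both in general metrics~\cite{kpsw} and in Euclidean
space~\cite{psw}.

Fast updates are known when all points may be stored~\cite{cp,bgg}; in
that setting Hajiaghayi and Monemizadeh~\cite{hm} reach the factor
$\sqrt2$. Giliberti and Hajiaghayi~\cite{gh} obtained fast updates and
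sublinear space together, for every factor above $\sqrt3$. Their algorithm
coordinates several separately rebuilt data structures, and these account
for much of its analysis. We show that one static routine can replace them.

\subsection{Our contribution}

Consider a stream of at most $T$ updates to points of
$\mathbb Z^d\cap[-\Delta,\Delta]^d$. Let $P_t$ be the set of points present
after update $t$, assume $|P_t|\le N$, and let $D_t=\diam(P_t)$, which is
zero if $|P_t|\le1$. Put
$\mathcal L=(d,\log(N+2),\log(\Delta+2),\log((T+2)/\delta))$.
Our main result is a new proof of Theorem~1.1 of~\cite{gh}.

\begin{theorem}[Polynomial update time]\label{thm:upper}
Fix $c>\sqrt3$. For some $\epsilon_c>0$, a randomized one-pass algorithm
has the following properties on every oblivious strict-turnstile stream.
Whatever its random bits, it uses $N^{1-\epsilon_c}\poly_c(\mathcal L)$
words, spends $\poly_c(\mathcal L)$ time on each update, and holds after
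update $t$ a cached answer $L_t$ that is either zero or the distance
between two stored points of $P_t$. With probability at least $1-\delta$,
we have $D_t/c\le L_t\le D_t$ for all $t\le T$.
\end{theorem}

We also reprove the companion lower bound, Theorem~1.2 of~\cite{gh}.

\begin{theorem}[Space on short streams]\label{thm:lower}
Fix $c\ge1$. A randomized streaming algorithm whose final answer lies in
$[D/c,D]$ with probability at least $9/10$, where $D$ is the final diameter,
needs $N^{\Omega(1/(c^2\log(c+1)))}$ words. This holds with no restriction
on its computation, and already for streams that insert at most $N$
distinct points once each and then delete at most $N-1$ of them. These
points lie in dimension $O_c(\log N)$ and have integer coordinates of
magnitude $O_c(\sqrt{\log N})$.
\end{theorem}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\linewidth}{@{}YYY@{}}
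\toprule
Task & Proof in~\cite{gh} & This proof\\
\midrule
Isolating a distant point & Nested masks defined by a potential (Section~6)
 & Slices of a cone and a comparison of two volumes\\
Reading points from the sketch & Sparse decoders, local clocks, reference
counts (Section~7) & An exact test on one slot\\
Pairs of recovered points & Heaps, input-dependent deadlines, persistent
snapshots (Section~8) & One routine on a fixed schedule\\
Pairs with one recovered point & A farthest-point table on a projected grid
(Section~9) & The same routine\\
Lower bound & Random chords with a new cutoff at each step (Section~10)
 & One recurrence and two endpoint estimates\\
\bottomrule
\end{tabularx}
\caption{The components of the two proofs.}\label{tab:compare}
\end{table}

\paragraph{What is new relative to the original proof.}
We keep the geometric plan of~\cite{gh}: take a small sample, bound the
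diameter of a hull around it, and isolate the points outside the hull by
Gaussian grids of geometrically growing dimension. The lower bound keeps
their communication game and their use of submodularity. The changes are
listed in Table~\ref{tab:compare}. No statement of~\cite{gh} is used as a
black box. We do not improve the threshold $\sqrt3$, and we do not compute
a numerical value of $\epsilon_c$.

\section{Technical overview}

In this section we suppress arbitrarily small losses in the constants.

\subsection{A sample and its hull}

Every distribution on a finite set $X$, with mean $\mu$ and variance $V$,
defines a ball $B(\mu,\sqrt V)$. The hull $\Hull(X)$ is the union of these
balls, slightly enlarged. Its diameter is at most $\sqrt3\diam(X)$. Seen
from a point $y$ outside the hull, $X$ lies in a cone of half-angle less
than $45^\circ$. If $X$ is a random sample $S$ of the input, then so does
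all but a small part of the input.

\subsection{Isolating the points outside the hull}

Cut the cone into a constant number of thin slices. The radius of a slice
is smaller than its distance from $y$. After a Gaussian projection to
$\R^k$, the slice therefore occupies mostly a ball of small volume, while
the density of each of its points near the image of $y$ is at most the
reciprocal of an exponentially larger volume. We hash grid cells into a
number of buckets between these two volumes. A point of the slice is then
exponentially less likely to join $y$ than under uniform hashing.
Combining one such hash per slice leaves $y$ alone in a table of sublinear
size.

\subsection{Maintaining a witness without a lookup table}

For each $j$, a job runs every $2^j$ updates. It receives about $2^j$ slots,
samples a few, and passes on only those whose points are not covered by
the sample. Every slot that changes is put back on the list. The sampled
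slots are so few that they probably stay unchanged for as long as the
result is needed. The last list is short enough for brute force.

The delicate case is a pair $x,y$ in which $x$ was recovered and $y$ is
known only to lie in $\Hull(S)$. In~\cite{gh} this case calls for
farthest-point queries to $S$. We use a single center instead. A
constant-size tuple from $S$ of maximum variance $V$, with mean $q$,
satisfies $\Hull(S)\subseteq B(q,\sqrt{2V})$. One of its members is at
distance at least $\sqrt{\|x-q\|^2+V}$ from $x$, and
\[
 \|x-y\|\le\|x-q\|+\sqrt{2V}\le\sqrt3\,\sqrt{\|x-q\|^2+V}.
\]
So it suffices that the later jobs retain a point at least as far from $q$
as $x$ is. We read $S$ in the job whose period is about $\sqrt N$. This is
long enough to try all tuples, and short enough that $S$ rarely changes.

\subsection{The lower bound in Gaussian space}

The argument of~\cite{gh} compares matched and unmatched members of a
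family of pairs. We take Gaussian pairs in which matched members have
correlation $1-2\theta$ and unmatched members have correlation exactly
$1-\theta$. Each step of the recurrence then halves $\theta$, and tail
bounds are needed only at its two ends.

\subsection{Further related work}

\paragraph{Hashing.}
Shifted grids on Gaussian projections come from locality-sensitive
hashing~\cite{diim}. Jiang, Krauthgamer, and Sapir~\cite{jks} use
projections to a small multiple of $\log N$ dimensions in dynamic streams.
Detecting a singleton bucket from three moments goes back to
Ganguly~\cite{ganguly}, and is also the basis of the decoder in~\cite{gh}.

\paragraph{Chains of balls.}
Covering most points by a ball and recursing on the rest is the method of
Chan and Pathak~\cite{cp}, and variance certificates for such chains appear
in~\cite{gh,hm}. Our tuple is a brute-force version of a core-set for the
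enclosing ball~\cite{bc}. Spreading periodic rebuilding over updates is
classical~\cite{ovl}. Giliberti, Hajiaghayi, and Monemizadeh~\cite{ghm}
likewise prepare each level of a dynamic enclosing-ball structure
gradually, in time for the next level to use it.

\section{Model and preliminaries}

We work in the model of~\cite{gh}. An update raises or lowers the frequency
$f_x$ of one point $x$ by one. Frequencies start at zero and never become
negative, and $x$ is \emph{current} while $f_x>0$. The stream is fixed
before any random bit is drawn. The machine is a word RAM with random bits
and words of $\Theta(\log(dN\Delta T/\delta))$ bits. We write $\poly$ for
$\poly_c(\mathcal L)$. We may assume that $N$ exceeds a constant depending
on $c$, since otherwise we can store $P_t$ and recompute its diameter.

\paragraph{Slots and arithmetic.}
A \emph{table} is a fixed map that sends each point to at most one
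\emph{slot}. A slot stores the exact sums $F=\sum f_x$,
$\Sigma=\sum f_xx$ and $Q=\sum f_x\|x\|^2$ over the points sent to it. We
have
\[
 FQ-\|\Sigma\|^2=\sum_{\{x,x'\}}f_xf_{x'}\|x-x'\|^2 .
\]
Hence the slot holds exactly one current point if and only if $F>0$ and
$FQ=\|\Sigma\|^2$. We then say that it \emph{shows} this point, which is
$\Sigma/F$. Otherwise the slot is \emph{blank}. An update \emph{touches}
the slots to which its point is sent. Slots with $F>0$ are kept in a
balanced search tree, so tables need no initialization. Reading or
updating a slot is treated as one indivisible step of cost $\poly$.
All distances are compared through their exact squares.

A \emph{random hash} encodes its key as a binary sequence with finitely
many ones and applies a uniformly random affine map over $\mathbb F_2$. Its
range is a power of two, and its values are uniform and pairwise
independent. Only as many columns are drawn as the keys require.

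\paragraph{Tools used in the proofs.}
If a distribution on points $z$ has mean $\mu$ and variance
$V=\E\|z-\mu\|^2$, then
\begin{equation}\label{eq:var}
 \E\|z-q\|^2=\|\mu-q\|^2+V\qquad\text{for all }q\in\R^d .
\end{equation}
For $g\sim N(0,I_k)$ and $0<\eta\le1$, the chi-square bounds
of~\cite[Lemma~1]{lm} give
\begin{equation}\label{eq:chi}
 \Pr\bigl[\,\bigl|\|g\|-\sqrt k\bigr|>\eta\sqrt k\,\bigr]\le2e^{-\eta^2k/4}.
\end{equation}
Let $\omega_k$ be the volume of a ball of radius $\sqrt k$ in $\R^k$. By
Stirling's formula, $\omega_k^{1/k}$ is at most $\sqrt{2\pi e}$ and
converges to it. Finally, we use the following easy form of the
$\varepsilon$-net theorem~\cite{hw}. Balls are closed, and the empty set
counts as a ball.

\begin{lemma}[Nets for balls]\label{lem:net}
Fix a list of at most $2^\nu$ points in $\R^d$, where $\nu\ge1$. Suppose
that each of $r\ge10d\nu/\theta$ independent trials selects some entries,
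and hits any given set of at least $b$ entries with probability at least
$\theta$. Then, except with probability $e^{-7\nu}$, every ball containing
all selected entries omits fewer than $b$ entries.
\end{lemma}
\begin{proof}
Balls have VC dimension $d+1$~\cite{dudley}. By Sauer's
lemma~\cite{sauer} they cut out at most $(2^\nu+1)^{d+1}\le e^{3d\nu}$
subsets of the list. A given set of at least $b$ omitted entries escapes
all trials with probability at most $e^{-10d\nu}$. Take a union bound.
\end{proof}

\section{Maintaining a diameter pair}\label{sec:main}

We describe one copy of the algorithm, which is correct at any fixed time
with probability at least $9/10$. The three lemmas that it relies on are
proved in Sections~\ref{sec:hull} and~\ref{sec:filter}.

\subsection{Algorithm}

Since $c^2>3$, we can fix an integer $n\ge2$ such that
\[
 \alpha=\frac{n+1}{n-1}\qquad\text{satisfies}\qquad1+\alpha+\alpha^2\le c^2 .
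\]
Let $m$ be the largest power of two with $m^n\le\sqrt N$, and define $j^*$
by $2^{j^*}=m^n$. For a finite set $X$, let $\Hull(X)$ be the union of the
balls $B(\mu,\sqrt{\alpha V})$ over all distributions on $X$, where $\mu$
is the mean and $V$ is the variance. The hull grows with $X$, and
$\Hull(\emptyset)=\emptyset$.

A copy keeps two independent families of tables.
\begin{itemize}
\item The \emph{sample tables} (Lemma~\ref{lem:sample}) have $m\poly$ slots
and are rarely touched. A ball containing all the points that they show
omits few current points.
\item The \emph{filter tables} (Lemma~\ref{lem:filter}) have between
$\sqrt N$ and $N^{1-\epsilon}\poly$ slots, where $0<\epsilon<1/2$ is a
constant. They probably show any given current point that is far from a
ball of this kind.
\end{itemize}
Let $\Gamma\le\poly$ be the total number of tables and $M$ the total
number of slots. Put $J=\lceil\log_2M\rceil$, so that $1\le j^*\le J$. Let
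$r=40dJ^2$, and let $\Lambda$ be the least power of two that is at least
$300Jr\Gamma$.

There are levels $j=1,\dots,J$. At every multiple $\tau$ of $2^j$, level
$j$ starts the job in Algorithm~\ref{alg:job}. The job runs in equal
portions during updates $\tau+1,\dots,\tau+2^j$, and its output is
\emph{published} in the last of them. An output consists of the start
time, a list $R_j$ of slots, a small set $A_j$ of \emph{anchor} slots, and
centers $q_j,\dots,q_J$. Slots may change while a job is reading them. The
job ignores this and uses whatever it has read.

\begin{algorithm}[ht]
\caption{The job of level $j$ started at time $\tau$}\label{alg:job}
\small
\textbf{Input}\quad If $j<J$, the last output published by level $j+1$ up
to time $\tau$, with start time $\tau'$. If $j=J$, put $A_{J+1}=\emptyset$.
\begin{enumerate}[leftmargin=1.8em]
\item If $j=J$, let $I_j$ be the set of all slots. Otherwise let $I_j$ be
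the union of $R_{j+1}$ and the set of slots touched in $(\tau',\tau]$.
Read each slot of $I_j$ once into an array, and pad the array with blanks
to length $\Lambda2^j$.
\item Draw $r$ independent uniform positions of the array. Let $Y_j$ be the
set of points found there.
\item Let $X_j$ consist of $Y_j$, the points shown by $A_{j+1}$ and, if
$j=j^*$, the points shown by the sample tables.
\item By exhaustive search, find a farthest pair of $X_j$ and an $n$-tuple
in $X_j^n$ of maximum variance $V_j$. Let $q_j$ be the mean of the tuple.
If $X_j$ is empty, put $q_j=0$.
\item Let $A_j$ consist of $A_{j+1}$ and the slots that supplied $Y_j$, the
pair and the tuple.
\item For $j\le i\le J$, form the smallest ball centered at $q_i$ that
contains $Y_j$; it is empty if $Y_j$ is. Let $R_j$ list the slots of $I_j$
whose point in the array lies outside at least one of these balls.
Truncate $R_j$ to $\Lambda2^j/4$ entries.
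\end{enumerate}
\end{algorithm}

Update $t$ is processed in four steps.
\begin{enumerate}
\item Apply it to the tables and log the slots that it touches.
\item Advance the job of every level by one portion.
\item Publish the jobs that are due.
\item Let $I_0$ consist of the published list $R_1$ and the slots touched
since its job started. Cache a farthest pair among the points now shown by
$A_1\cup I_0$, with its squared length. Cache zero if there is no pair.
\end{enumerate}
We imagine that the stream is preceded by idle updates, on which the jobs
have been running. Thus at time $0$ level $j$ has published the output with
start time $-2^j$, with $R_j=A_j=\emptyset$, and with all centers zero.

\subsection{Analysis}

The answer at time $t$ uses one job of level $1$, which uses one job of
level $2$, and so on. Call these \emph{job $1$}, \dots, \emph{job $J$}, let
$\tau_j$ be their start times, and put $\tau_0=t$. Since $\tau_j$ is a
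multiple of $2^j$, the gap $\tau_j-\tau_{j+1}$ is $2\cdot2^j$ or
$3\cdot2^j$. In particular,
\begin{equation}\label{eq:age}
 t-\tau_j<3\cdot2^j .
\end{equation}

\begin{lemma}[Resources]\label{lem:cost}
On every outcome, a copy uses $M\poly$ space and $\poly$ time per update,
and every nonzero answer is a distance between current points.
\end{lemma}
\begin{proof}
The array in step~1 is large enough, since $|I_J|=M\le2^J$ and, for $j<J$,
$|I_j|\le\Lambda2^{j+1}/4+3\Gamma2^j\le\Lambda2^j$. The input of a job is
not replaced before that job ends, so two buffers per level suffice. The
log needs only the last $2^{J+1}$ updates.

We have $|A_j|\le J(r+n+2)$. Hence $|X_j|^n\le\poly$ for $j\ne j^*$, while
$|X_{j^*}|^n\le m^n\poly=2^{j^*}\poly$. Every job of level $j$ therefore
takes $2^j\poly$ time and space, which is $\poly$ time per update. Summing
over levels gives $2^J\poly=M\poly$ space. The answer is computed from
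$\poly$ slots, which are read after the update and can show only current
points.
\end{proof}

\begin{lemma}[Four likely events]\label{lem:events}
Fix a time $t$ with $D_t>0$ and a farthest pair of $P_t$. Let $S$ be the
set shown by the sample tables at time $t$. With probability at least
$9/10$, all of the following hold.
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item Each endpoint of the pair lies in $\Hull(S)$ or is shown by some slot
at time $t$.
\item No slot of a sample table is touched in $(\tau_{j^*},t]$.
\item For every $j$, no slot drawn by job $j$ in step~2 is touched in
$(\tau_j,t]$.
\item For every $j$, job $j$ does not have to truncate $R_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Except with probability $0.01$, every ball containing $S$ omits fewer than
$b$ points of $P_t$, where $b$ is as in Lemma~\ref{lem:sample}. Fix sample
tables with this property, and let $y\notin\Hull(S)$ be an endpoint. By
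Lemma~\ref{lem:hull}(c), there is a point $o\ne y$ with
$S\subseteq B(o,\|y-o\|/\sqrt{1+\alpha})$. This ball does not depend on the
filter tables, so by Lemma~\ref{lem:filter} they show $y$ except with
probability $0.03$. Thus (E1) fails with probability at most $0.07$.

By \eqref{eq:age} and Lemma~\ref{lem:sample}, (E2) fails with probability
at most $3\sqrt N\cdot m/(4N)\le N^{-1/4}\le0.01$.

For the other two events, condition on the tables and on all draws made
before step~2 of job $j$. This fixes its array, and also the at most
$3\Gamma2^j$ slots touched in $(\tau_j,t]$. Each slot occupies at most one
position, so some draw hits a touched slot with probability at most
$3r\Gamma/\Lambda\le0.01/J$. Next apply Lemma~\ref{lem:net} to the nonblank
entries, with $\nu=J$ and $\theta=1/(4J)$. Except with probability
$e^{-7J}\le0.01/J$, each of the at most $J$ balls in step~6 omits fewer
than $\Lambda2^j/(4J)$ entries, and then no truncation occurs. Summing over
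$j$, each of (E3) and (E4) fails with probability at most $0.01$.
\end{proof}

\begin{lemma}[Approximation]\label{lem:approx}
If \textup{(E1)--(E4)} hold, the answer $L$ at time $t$ satisfies
$D_t\le cL$.
\end{lemma}
\begin{proof}
Let $Z$ be the set shown by $A_1\cup I_0$ at time $t$, so that
$L=\diam(Z)$. By (E2) and (E3), each anchor slot shows the same point from
the reading that made it an anchor until time $t$. Therefore $Z$ contains
every $Y_j$ and every pair and tuple found in step~4. For the same reason,
\begin{equation}\label{eq:pool}
 S\subseteq X_{j^*}\qquad\text{and}\qquad
 X_j\subseteq X_{j^*}\quad\text{for }j\ge j^* .
\end{equation}
The pair of job $j^*$ gives $\diam(X_{j^*})\le L$. Applying \eqref{eq:var}
to the tuple of job $i$ gives
\begin{equation}\label{eq:witness}
 \|z-q_i\|^2+V_i\le L^2\qquad\text{whenever }z\in Z\text{ and }
 X_i\ne\emptyset .
\end{equation}

We assign a \emph{rank} to each endpoint $x$ of the farthest pair. If
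$x\in\Hull(X_{j^*})$, its rank is $j^*$. Otherwise, by (E1) and
\eqref{eq:pool}, some slot shows $x$ at time $t$. The rank of $x$ is then
the least $j\ge0$ such that $I_j$ contains this slot; it exists because
$I_J$ contains every slot.

Consider the second situation. If $j=0$, then $x\in Z$. If $j\ge1$, the
slot is absent from $I_0,\dots,I_{j-1}$, so it is not in $R_j$ and is not
touched in $(\tau_j,t]$. Thus job $j$ read $x$ from it and, by (E4), found
$x$ in all the balls of step~6:
\begin{equation}\label{eq:drop}
 \|x-q_i\|\le\max_{z\in Y_j}\|z-q_i\|\qquad\text{for all }i\ge j .
\end{equation}
Taking $i=j$ and using Lemma~\ref{lem:hull}(b), we get
$x\in B(q_j,\sqrt{\alpha V_j})\subseteq\Hull(X_j)$. By \eqref{eq:pool} this
forces $j<j^*$. In either situation, an endpoint of rank $j\ge1$ lies in
$\Hull(X_j)$.

Now let the endpoints be $x$ and $y$, with ranks $j\le i$. If $i=0$, both
lie in $Z$ and $D_t\le L$. If $j=j^*$, both lie in $\Hull(X_{j^*})$, and
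Lemma~\ref{lem:hull}(a) gives $D_t\le\sqrt{1+2\alpha}\,L\le cL$.

In the remaining case, $i\ge1$ and $j<j^*$. Since $y\in\Hull(X_i)$,
Lemma~\ref{lem:hull}(b) gives $\|y-q_i\|\le\sqrt{(\alpha+\alpha^2)V_i}$.
Some $z\in Z$ is at least as far from $q_i$ as $x$ is: take $z=x$ if $j=0$,
and use \eqref{eq:drop} otherwise. By Cauchy--Schwarz and
\eqref{eq:witness},
\[
 D_t\le\|z-q_i\|+\sqrt{(\alpha+\alpha^2)V_i}
 \le\sqrt{1+\alpha+\alpha^2}\,\sqrt{\|z-q_i\|^2+V_i}\le cL. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Run $\lceil\log_2(T/\delta)\rceil$ independent copies and cache the longest
of their pairs. Lemma~\ref{lem:cost} gives the claims that hold on every
outcome, with $\epsilon_c=\epsilon$, and in particular $L_t\le D_t$. By
Lemmas~\ref{lem:events} and~\ref{lem:approx}, all copies fail at a given
time with probability at most $\delta/T$. A union bound over the times
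finishes the proof.
\end{proof}

\section{The sample and its hull}\label{sec:hull}

\subsection{Distances inside and outside the hull}

The set $\Hull(X)$ is the hull of~\cite{gh} with expansion factor
$\sqrt{1+\alpha}$, and part~(a) below, with its proof, is theirs. They
obtain part~(c) from the minimax theorem; one derivative is enough.

\begin{lemma}[The hull]\label{lem:hull}
Let $X\subset\R^d$ be finite.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\diam(\Hull(X))\le\sqrt{1+2\alpha}\,\diam(X)$.
\item If an $n$-tuple in $X^n$ of maximum variance has mean $q$ and
variance $V$, then
\[
 X\subseteq B\bigl(q,\sqrt{\alpha V}\bigr)\subseteq\Hull(X)
 \subseteq B\bigl(q,\sqrt{(\alpha+\alpha^2)V}\bigr).
\]
\item If $y\notin\Hull(X)$, then
$X\subseteq B\bigl(o,\|y-o\|/\sqrt{1+\alpha}\bigr)$ for some $o\ne y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take two distributions on $X$, with means $\mu,\mu'$ and variances
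$V,V'$. By \eqref{eq:var}, independent draws from them have expected
squared distance $V+\|\mu-\mu'\|^2+V'$, which is at most $\diam(X)^2$. Two
points in their balls are at distance at most
$\sqrt{\alpha V}+\|\mu-\mu'\|+\sqrt{\alpha V'}$. Apply Cauchy--Schwarz.

(b) Let the tuple be $z_1,\dots,z_n$, so that
$\sum_{i,l}\|z_i-z_l\|^2=2n^2V$. Replacing $z_i$ by any $x\in X$ cannot
increase this sum, and hence
$\sum_{l\ne i}\|x-z_l\|^2\le\sum_{l\ne i}\|z_i-z_l\|^2$. Summing over $i$
and using \eqref{eq:var} gives $n(n-1)(\|x-q\|^2+V)\le2n^2V$, that is,
$\|x-q\|^2\le\alpha V$. The second inclusion holds by definition. For the
third, a distribution on $X$ with mean $\mu'$ and variance $V'$ has
$\|\mu'-q\|^2+V'\le\alpha V$ by \eqref{eq:var}. Therefore
$\|\mu'-q\|+\sqrt{\alpha V'}\le\sqrt{(1+\alpha)\alpha V}$.

(c) Assume that $X$ is nonempty, and translate so that $y=0$. Choose a
distribution on $X$ that maximizes
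\[
 \Phi=\alpha V-\|\mu\|^2=\alpha\E\|z\|^2-(1+\alpha)\|\mu\|^2 .
\]
The maximum is negative because $0\notin\Hull(X)$. Moving mass toward any
$x\in X$ cannot increase $\Phi$, so
$\alpha(\|x\|^2-\E\|z\|^2)-2(1+\alpha)\langle\mu,x-\mu\rangle\le0$.
Rearranging,
\[
 \alpha\|x\|^2-2(1+\alpha)\langle\mu,x\rangle
 \le\Phi-(1+\alpha)\|\mu\|^2<-(1+\alpha)\|\mu\|^2 .
\]
With $o=(1+1/\alpha)\mu$, this says that $\|x-o\|^2<\|o\|^2/(1+\alpha)$.
In particular $o\ne0$.
\end{proof}

\subsection{Sampling all containing balls}

\paragraph{Algorithm.}
Let $r_0=80d\lceil\log_2N\rceil$, and let $b$ be the least power of two
that is at least $r_0N/m$. There are $r_0$ independent sample tables, with
$m$ slots each. A table applies a random hash with range $\{1,\dots,4bm\}$
to the point. It uses the value as the slot if that value is at most $m$,
and ignores the point otherwise.

\paragraph{Analysis.}
\begin{lemma}[The sample]\label{lem:sample}
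A given update touches a sample table with probability at most $m/(4N)$. At
a given time, with probability at least $0.99$, every ball that contains
all points shown by the sample tables omits fewer than $b$ current points.
\end{lemma}
\begin{proof}
One table keeps a given point with probability $1/(4b)$, and
$r_0/(4b)\le m/(4N)$.

For the second claim, fix one table and a set $E$ of $b$ current points.
For $x\in E$, consider the event that $x$ is kept, no other point of $E$ is
kept, and no other current point has the same hash value as $x$. By
pairwise independence, its probability is at least
\[
 \frac1{4b}\Bigl(1-\frac{b}{4b}-\frac N{4bm}\Bigr)\ge\frac1{8b}.
\]
These $b$ events are disjoint, so the table shows a point of $E$ with
probability at least $1/8$. Apply Lemma~\ref{lem:net} with $\theta=1/8$ and
$\nu=\lceil\log_2N\rceil$.
\end{proof}

\section{Filters for exterior points}\label{sec:filter}

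\subsection{Algorithm}

Let $\kappa=\alpha^{-1/2}<1$ and fix a rational $0<\eta<(1-\kappa)/7$. Then
$\kappa+5\eta<1-2\eta$, so we can fix a positive integer $a$ and a rational
$0<\beta\le\eta$ with
\[
 (\kappa+5\eta)\sqrt{2\pi e}<2^a\beta<(1-2\eta)\sqrt{2\pi e}.
\]
Because $\omega_k^{1/k}\to\sqrt{2\pi e}$, there is a rational $\gamma>0$
such that, for all large $k$,
\begin{equation}\label{eq:gamma}
 2e^{-\eta^2k/4}\le2^{-\gamma k},\qquad
 \frac{\omega_k(\kappa+5\eta)^k}{\beta^k}\le2^{-\gamma k}2^{ak},\qquad
 \frac{\beta^k}{\omega_k(1-2\eta)^k}\le\frac{2^{-\gamma k}}{2^{ak}} .
\end{equation}

A \emph{stage} of scale $w$ and dimension $k$ draws a $k\times d$ standard
Gaussian matrix $G$ and a uniform shift $\xi\in[0,1)^k$. The \emph{cell} of
$x$ is $\lfloor Gx/(\beta w)+\xi\rfloor$, which we identify with a cube of
side $\beta w$ containing $Gx$. A random hash sends cells to $2^{ak}$
\emph{buckets}.

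Let $h$ be the least integer with $(1+\eta)^h\ge16$, and fix an integer
$g\ge\max\{2,4a/\gamma\}$. There is one filter table for each power of two
$W$ in $[1/16,\,2d\Delta]$. It has $h$ independent stages, where stage $i$
has scale and dimension
\[
 w_i=(1+\eta)^{i-1}W,\qquad k_i=g^{h-i}k_h,\qquad
 k_h=\Bigl\lfloor\frac{\log_2m}{4ag^{h-1}}\Bigr\rfloor=\Theta(\log N).
\]
Write $B_i=2^{ak_i}$ and $B=B_1\cdots B_h$, so that
$B\le2^{2ak_1}\le\sqrt m$. A further random hash gives each point one of
$K$ \emph{labels}, where $K$ is the least power of two that is at least
\[
 100\bigl(b+2^{h-\lfloor\gamma k_h/2\rfloor}N/B\bigr).
\]
The slot of a point consists of its $h$ buckets and its label. The matrices
and shifts are rounded as described in Appendix~\ref{sec:bits}.

\subsection{Analysis}

\begin{lemma}[Isolation outside a ball]\label{lem:filter}
For some constant $0<\epsilon<1/2$, the filter tables have between
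$\sqrt N$ and $N^{1-\epsilon}\poly$ slots. They are described by $\poly$
bits and map a point to its slots in $\poly$ time. Fix a current set $P$, a
point $y\in P$, and a point $o\ne y$ such that the ball
$B(o,\|y-o\|/\sqrt{1+\alpha})$ omits at most $b$ points of $P$. Then some
filter slot shows $y$ with probability at least $0.97$.
\end{lemma}

We first analyze one stage, with exact Gaussians. It nearly matches uniform
hashing on all points that are far enough from $y$ along an axis, and does
much better on one slice of a cone.

\begin{lemma}[One stage]\label{lem:stage}
Consider a stage of scale $w$ and large dimension $k$. Fix a point $y$ and
a unit vector $u$. There is an event $\mathcal E$ of probability at least
$1-2\cdot2^{-\gamma k}$ with the following property. Let $x=y+pu+v$, where
$v\perp u$ and $p\ge w$. The probability that $\mathcal E$ holds and $x$
has the same bucket as $y$ is at most
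\begin{enumerate}[label=\textup{(\roman*)}]
\item $2/2^{ak}$ in all cases;
\item $2\cdot2^{-\gamma k}/2^{ak}$ if $p\le(1+\eta)w$ and
$\|v\|\le\kappa p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Scale so that $w=1$. Cells then have volume $\beta^k$ and diameter at most
$\eta\sqrt k$. Call the ball of radius $(\kappa+4\eta)\sqrt k$ about
$G(y+u)$ the \emph{core}. The cells that meet it lie in a ball of radius
$(\kappa+5\eta)\sqrt k$, so by \eqref{eq:gamma} there are at most
$2^{-\gamma k}2^{ak}$ of them. Let $\mathcal E$ be the event that
$\bigl|\|Gu\|-\sqrt k\bigr|\le\eta\sqrt k$ and that none of these cells,
except possibly the cell of $y$, is hashed to the bucket of $y$. Each of
the two conditions fails with probability at most $2^{-\gamma k}$.

\emph{Equal cells.} Given $G$, the shift puts $x$ and $y$ in one cell with
probability $\psi(G(x-y))$, where $\psi(z)=\prod_l(1-|z_l|/\beta)_+$. The
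function $\psi$ has integral $\beta^k$ and vanishes outside
$B(0,\eta\sqrt k)$. Condition on a value of $Gu$ allowed by $\mathcal E$.
Since $v\perp u$, the vector $G(x-y)=pGu+Gv$ is a spherical Gaussian with
mean $pGu$. This mean is at distance at least $(1-2\eta)\sqrt k$ from the
support of $\psi$. If $v=0$, the cells differ. Otherwise we use that a
radially decreasing density, at distance at least $\varrho$ from its
center, is at most the reciprocal of the volume of a ball of radius
$\varrho$. So the cells agree with probability at most
$\beta^k/(\omega_k(1-2\eta)^k)\le2^{-\gamma k}/2^{ak}$.

\emph{Different cells.} Given $G$ and $\xi$, two different cells have the
same bucket with probability $2^{-ak}$. This proves~(i). In case~(ii),
suppose that $\mathcal E$ holds and $\|Gv\|\le(1+\eta)\sqrt k\,\|v\|$. Then
\[
 \|Gx-G(y+u)\|\le(p-1)\|Gu\|+\|Gv\|
 \le\bigl(\eta(1+\eta)+\kappa(1+\eta)^2\bigr)\sqrt k
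 \le(\kappa+4\eta)\sqrt k .
\]
Thus the cell of $x$ meets the core, and $\mathcal E$ keeps it out of the
bucket of $y$ unless it is the cell of $y$. A collision of different cells
on $\mathcal E$ therefore requires both
$\|Gv\|>(1+\eta)\sqrt k\,\|v\|$ and a hash collision. By \eqref{eq:chi} and
\eqref{eq:gamma}, this has probability at most $2^{-\gamma k}/2^{ak}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:filter}]
One table has $BK=O(b\sqrt m+2^{-\gamma k_h/2}N)$ slots. This is
$N^{1-\epsilon}\poly$ because $b=(N/m)\poly$ and $m=\Theta(N^{1/(2n)})$.
Also $BK\ge b\ge N/m\ge\sqrt N$. The bounds on bits and time are checked in
Appendix~\ref{sec:bits}.

If the ball contains no point of $P$, then $|P|\le b$, and in any table the
label alone isolates $y$ with probability at least $0.99$. So assume that
it contains one. Put $\rho=\|y-o\|$ and $u=(o-y)/\rho$. Write a point of
the ball as $x=y+pu+v$ with $v\perp u$, so that
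$(p-\rho)^2+\|v\|^2\le\rho^2/(1+\alpha)$. Since $\alpha>1$, both $p$ and
$\|x-y\|$ lie in $(\rho/4,2\rho)$. Moreover
$p^2+\alpha(p-\rho)^2\ge\alpha\rho^2/(1+\alpha)$ for all real $p$. Hence
$\alpha\|v\|^2\le p^2$, which is the cone condition $\|v\|\le\kappa p$.

Distinct input points are at distance between $1$ and $2d\Delta$, so
$1/2\le\rho\le8d\Delta$. We can therefore choose the table with
$W\le\rho/4<2W$. Every point $x$ of the ball has $W\le p<16W$, and so
$w_i\le p\le(1+\eta)w_i$ for some $i\le h$.

Let $\mathcal E$ be the intersection of the events given by
Lemma~\ref{lem:stage} for the $h$ stages. It has probability at least
$0.99$ for large $N$. For the point $x$, use bound~(i) at the stages before
$i$, bound~(ii) at stage $i$, and the trivial bound $1$ at later stages.
The stages are independent, so the probability that $\mathcal E$ holds and
$x$ shares all its buckets with $y$ is at most
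\[
 \frac{2^h\,2^{-\gamma k_i}}{B_1\cdots B_i}
 =\frac{2^h}B\,2^{-\gamma k_i+a(k_{i+1}+\dots+k_h)}
 \le\frac{2^h}B\,2^{-\gamma k_h/2}.
\]
The last step uses $a(k_{i+1}+\dots+k_h)\le2ak_i/g\le\gamma k_i/2$.

For the points outside the ball we use only the label. The probability
that $\mathcal E$ holds and some other point of $P$ shares the slot of $y$
is thus at most $(b+2^{h-\gamma k_h/2}N/B)/K\le0.01$. Finally, rounding
changes the slot of some point of $P$ in this table with probability at
most $0.01$, by Appendix~\ref{sec:bits}.
\end{proof}

\section{A lower bound on linear-length set streams}\label{sec:lower}

This section is independent of the preceding three, and its notation is
local.

\subsection{The finite input and its information}

Let $\sigma$ be the power of two in $[10c,20c)$, and put
$d=\lfloor\ln N/\ln(15\sigma)\rfloor$. The input points come from
$\mathcal U=\mathbb Z^d\cap B(0,3\sigma\sqrt d)$. Comparing volumes gives
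$|\mathcal U|\le\omega_d(3\sigma+1/2)^d\le(15\sigma)^d\le N$. For
$x\in\R^d$, let $\hat x$ be a nearest point of $\mathcal U$, with a fixed
rule for ties, and let $C_x=\mathcal U\cap B(x,3\sqrt d)$. If
$\|x\|\le2\sigma\sqrt d$, then $\|\hat x-x\|\le\sqrt d/2$, and $C_x$
contains the $2d$ lattice neighbors of $\hat x$.

Alice holds independent fair bits $X_p$ for $p\in\mathcal U$, and inserts
the points with $X_p=1$. Her message $\Pi$ consists of the memory state and
the number of insertions. Let $s\ge1$ bound its length in bits, and let
$\mathsf R$ be any public randomness. For $A\subseteq\mathcal U$ define
\[
 f(A)=I(\Pi;X_A\mid X_{\mathcal U\setminus A},\mathsf R)\le s,\qquad
 \partial(p\mid A)=f(A\cup\{p\})-f(A).
\]
The \emph{gain} $\partial(p\mid A)$ is zero for $p\in A$. For $p\notin A$,
the chain rule shows that it equals
$1-H(X_p\mid\Pi,X_{\mathcal U\setminus(A\cup\{p\})},\mathsf R)$. So gains
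lie in $[0,1]$ and do not increase when $A$ grows.

For $0<\theta\le2$, let $x$ and $z$ be jointly Gaussian, each with law
$N(0,\sigma^2I_d)$, and with $\E\,xz^{\mathsf T}=(1-\theta)\sigma^2I_d$.
Define
\[
 a(\theta)=\E\,\partial(\hat z\mid C_x).
\]

\begin{lemma}[The two ends]\label{lem:ends}
For large $N$, we have $a(2)\ge1/4$ and $a(1/(2\sigma^2))\le4e^{-d/4}$.
\end{lemma}
\begin{proof}
For $\theta=2$ we have $z=-x$. By \eqref{eq:chi}, with probability at least
$2/3$ the norm of $x$ is between $\sigma\sqrt d/2$ and $2\sigma\sqrt d$.
Fix such an $x$. The set $C_x$ has diameter at most $6\sqrt d$, and each of
its points is at distance at least $(\sigma-7/2)\sqrt d>6c\sqrt d$ from
$\hat z$.

Give Bob the message and the bits outside $C_x\cup\{\hat z\}$. He deletes
the inserted points outside this set and asks for the diameter. The stream
has the form required in Theorem~\ref{thm:lower}. Unless no point of $C_x$
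was inserted, a correct answer exceeds $6\sqrt d$ exactly when
$X_{\hat z}=1$. Bob thus finds this bit with error at most
$1/10+2^{-2d}\le1/8$. The binary entropy of $1/8$ is below $0.55$, so
Fano's inequality gives $\partial(\hat z\mid C_x)\ge0.45$. Hence
$a(2)\ge0.3$.

For $\theta=1/(2\sigma^2)$ we have $x-z\sim N(0,I_d)$. Except with
probability $4e^{-d/4}$, both $\|x-z\|\le2\sqrt d$ and
$\|z\|\le2\sigma\sqrt d$ hold. Then $\hat z\in C_x$ and the gain is zero.
\end{proof}

\subsection{Halving the noise}

\begin{lemma}[Recurrence]\label{lem:rec}
For $0<\theta\le1$, we have $a(\theta)\ge a(2\theta)^2/(5s)$.
\end{lemma}
\begin{proof}
Draw $g_0,\dots,g_l$ independently from $N(0,\sigma^2I_d)$, and for
$1\le i\le l$ put
\[
 x_i=\sqrt{1-\theta}\,g_0+\sqrt\theta\,g_i,\qquad
 z_i=\sqrt{1-\theta}\,g_0-\sqrt\theta\,g_i .
\]
The pair $(x_i,z_j)$ has correlation $1-2\theta$ if $i=j$, and $1-\theta$
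otherwise. Write $C_i=C_{x_i}$ and $A_i=\{\hat z_1,\dots,\hat z_{i-1}\}$.
Since gains are nonnegative and nonincreasing,
\begin{align*}
 \partial(\hat z_i\mid A_i)\ge\partial(\hat z_i\mid C_i\cup A_i)
 &=\bigl[f(C_i\cup A_{i+1})-f(C_i)\bigr]-\bigl[f(C_i\cup A_i)-f(C_i)\bigr]\\
 &\ge\partial(\hat z_i\mid C_i)-\sum_{j<i}\partial(\hat z_j\mid C_i).
\end{align*}
The left sides sum to $f(A_{l+1})\le s$. Taking expectations gives
$s\ge l\,a(2\theta)-l^2a(\theta)/2$. We may assume that $a(2\theta)>0$.
Choose $l=\lceil2s/a(2\theta)\rceil\le3s/a(2\theta)$. Then
$a(\theta)\ge2s/l^2\ge a(2\theta)^2/(5s)$.
\end{proof}

\subsection{Conversion to the streaming parameters}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:rec}, when $\theta$ is halved, the new value of
$a(\theta)/(5s)$ is at least the square of the old one. It takes
$\log_2(4\sigma^2)$ halvings to pass from $2$ to $1/(2\sigma^2)$.
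Lemma~\ref{lem:ends} therefore gives
$(20s)^{-4\sigma^2}\le e^{-d/4}$, and so
\[
 20s\ge e^{d/(16\sigma^2)}=N^{\Omega(1/(c^2\log(c+1)))}.
\]
The insertion count and each word of memory occupy $O_c(\log N)$ bits,
which does not affect this bound. The dimension and the coordinates of
$\mathcal U$ are as claimed.
\end{proof}

\section*{AI Use Statement}
This paper was written by an AI system. Its proofs have not been refereed
or formally verified.

\appendix
\section{Bounded-precision implementation}\label{sec:bits}

The only real numbers in the algorithm are the matrices and shifts of the
filter tables. As in~\cite{gh}, we round them and use the random shift to
show that the cells do not change.

Write each Gaussian entry in Box--Muller form as
$\sqrt{-2\ln U}\cos(2\pi U')$, with $U$ and $U'$ uniform on $(0,1)$. Let
$\zeta=2^{-\ell}$. The algorithm draws only the first $4\ell$ bits of $U$
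and $U'$, and raises the truncated $U$ to $\zeta$ if it is smaller. It
evaluates the formula to within $\zeta/2$ by power series, in time
polynomial in $\ell$. It also draws only the first $\ell$ bits of each
coordinate of a shift.

If $U\ge\zeta$, truncation changes $\ln U$ by at most $\zeta^3$. For large
$\ell$, the computed entry is then within $\zeta$ of the exact one. Suppose
that this holds for all $O(d\log N)$ entries of a table. Since
$w\ge1/16$, each coordinate of $Gx/(\beta w)+\xi$ moves by at most
$\zeta'=(1+16d\Delta/\beta)\zeta$. The exact coordinate is uniform modulo
one, so it is within $\zeta'$ of an integer with probability at most
$2\zeta'$. The points of a fixed set $P$ have $O(N\log N)$ such coordinates
in total. Hence some $\ell=O(\log(Nd\Delta))$ ensures that all these points
keep their exact cells with probability at least $0.99$.

On every outcome, the rounded table is a fixed map on points, and its
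entries and cell indices have $\poly$ bits. Each random hash thus needs
$\poly$ columns. The tables are generated, stored and evaluated in $\poly$
time and space.

\end{document}
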